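\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}

\begin{document}

\title{An improved $\eta$ mass from the COSY threshold data\\
and the neutral-kaon mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The mass of the $\eta$ meson is re-evaluated from published data. We
  derive limits on the effect of the beam-momentum drift at COSY
  (ANKE) and tie the decay experiments (KLOE, NA48, CLEO) to the
  present $K^0$, $\phi$ and charmonium masses. Under stated
  assumptions on the drift and on correlated errors, the result is
  $m_\eta=547.857\pm0.014$~MeV. The present world average is
  $547.862\pm0.017$~MeV.
\end{abstract}

\noindent\textbf{Key words:} $\eta$ mass, spin resonance, correlated
uncertainties

\noindent\textbf{PACS:} 14.40.Be, 29.27.Hj

\section{Introduction}

At the storage ring COSY in J\"ulich, the momentum of a deuteron beam
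can be found from the frequency of an induced spin resonance.
B\"uscher~\cite{Buescher} reported an accuracy of $\Delta p/p\le
6\times10^{-5}$ for this method~\cite{Gos10} and expected it to give
the $\eta$ mass to 50~keV (we set $c=1$). That measurement has since
been completed. It is one of the five used by the Particle Data Group
(PDG)~\cite{PDG}, listed here with statistical and systematic errors.

\begin{itemize}
\item {\bf ANKE} at COSY located the $dp\to{}^3\mathrm{He}\,\eta$
  threshold and found $547.873\pm0.005\pm0.027$~MeV~\cite{Gos12}. The
  drift of the beam momentum accounts for 23~keV of the error.

\item {\bf KLOE} obtained $547.874\pm0.007\pm0.029$~MeV from
  $\phi\to\eta\gamma$~\cite{KLOE,PDG}. Its energy scale rests on a
  single measurement of the $\phi$ mass and is shared with its own
  $K^0$ mass.

\item {\bf NA48} obtained $547.843\pm0.030\pm0.041$~MeV from
  $\eta\to3\pi^0$, and measured the $K^0$ mass in the same final
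  state~\cite{NA48}.

\item {\bf CLEO} obtained $547.785\pm0.017\pm0.057$~MeV from
  $\psi(2S)\to J/\psi\,\eta$, using the charmonium masses of
  2006~\cite{CLEO}.

\item {\bf MAMI} obtained $547.865\pm0.031\pm0.062$~MeV from the
  $\gamma p\to p\eta$ threshold~\cite{MAMI}.
\end{itemize}

Their weighted mean, $547.862\pm0.017$~MeV, is the most precise value
known to us. Here we reduce its uncertainty to 14~keV in two
independent steps. Section~2 treats the COSY drift, and Section~3 uses
the $K^0$ mass, recently remeasured by CMD-3~\cite{CMD3}, as a
calibration standard. The two are combined in Section~4. No new data
or simulations are used. The other topics of Ref.~\cite{Buescher},
rare decays and kaon-pair production, are not addressed.

\section{Beam-momentum drift at COSY}

ANKE took data at twelve excess energies $Q$ between 1.1 and 10.4~MeV.
These were assigned alternately to two supercycles, $j=1,2$, each of
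which ran continuously for $T=5$ days. The spin-resonance frequency
$f_r$ was measured before and after each run, and the midpoint was
used. In the first run $f_r$ fell by 4--10~Hz and in the second it
rose by 12--17~Hz, depending on the setting~\cite{Gos10}.

The Lorentz factor of the beam is $\gamma=(f_r/f_0-1)/G_d$, with
revolution frequency $f_0=1.4038$~MHz and gyromagnetic anomaly
$G_d=-0.142987$. The c.m.\ energy obeys
$W^2=m_p^2+m_d^2+2m_pm_d\gamma$, and at threshold
$W=m_{\rm He}+m_\eta=3356.25$~MeV. Hence
\begin{equation}
  \left|\frac{\partial W}{\partial f_r}\right|
  =\frac{m_pm_d}{W|G_d|f_0}=2.61~\mathrm{keV/Hz}.
\end{equation}
ANKE chose a deliberately conservative range of $\pm15$~Hz, or
$\pm39$~keV. The drift was taken to be linear in time, and the rms of
the resulting uniform distribution, 23~keV, was assigned to the
mass~\cite{Gos12}. This rms describes the spread of the instantaneous
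energy. The mass, however, depends on the time average, whose error is
smaller.

The settings of a supercycle were repeated every half hour, and their
shifts agree within the 1--2~Hz precision of a single resonance
measurement. We therefore describe each run by one collective drift
$X_j(t)$ of $W$. With the luminosity profile $w_j(t)\ge0$ normalized
to unity, define
\begin{equation}
  \Delta_j=X_j(T)-X_j(0),\qquad
  e_j=\int_0^T\! w_jX_j\,dt-\frac{X_j(0)+X_j(T)}{2}.
\end{equation}
For $|\Delta_j|$ we use the largest shift seen in each run, which gives
$|\Delta_1|=26.1$~keV and $|\Delta_2|=44.4$~keV.

The threshold is the intercept of the squared final-state momentum,
which is linear in $Q$ to good accuracy. To first order, each point is
displaced by the $e_j$ of its run. Second-order terms are of size
$(23~\mathrm{keV})^2/Q<0.5$~keV and are dropped. A common displacement
of all points moves the intercept by the same amount, so the error of
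the mass has the form
\begin{equation}\label{eq:dm}
  -\delta m_\eta=\bar e+\lambda\,(e_1-e_2),\qquad
  \bar e=\tfrac12(e_1+e_2).
\end{equation}
For twelve equally weighted points with spacing $h$ and mean $\bar Q$,
a straight-line fit gives $|\lambda|=3\bar Q/(143h)=0.14$. The
difference $e_1-e_2$ has been measured: separate extrapolations of the
two runs give masses that differ by $D=7$~keV~\cite{Gos12}. The
statistical error of $D$ is about 10~keV, twice that of the joint fit.
We thus allow 2~keV for the second term of Eq.~(\ref{eq:dm}) and turn
to $\bar e$.

For a linear drift and steady luminosity, $\bar e$ vanishes. We do not
rely on this, and consider two much wider classes of drift.

The first is a \emph{bounded drift}, for which $X_j(t)$ stays between
its initial and final values. This includes every monotonic drift. Any
weighted mean of $X_j$ then lies between the same two values, so
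$|e_j|\le|\Delta_j|/2$ and
\begin{equation}\label{eq:hard}
  |\bar e|\le\tfrac14\left(|\Delta_1|+|\Delta_2|\right)=17.6~\mathrm{keV}.
\end{equation}
This limit holds for all luminosity profiles and any correlation
between the runs, and it is already below the published rms. With the
uniform distribution used by ANKE it corresponds to an rms of
10.2~keV.

The second is a \emph{random drift}, which may leave that interval.
Let the increments of $X_j$ have zero mean and a variance
$V(\tau)=\langle[X_j(t+\tau)-X_j(t)]^2\rangle$ that does not depend on
$t$. The function $V$ is unknown. For a signed measure $\mu$ of total
weight zero, expanding the square in $V$ gives
\begin{equation}\label{eq:var}
  \Big\langle\Big(\int X_j\,d\mu\Big)^2\Big\rangle
  =-\frac12\iint V(|t-t'|)\,d\mu(t)\,d\mu(t'),
\end{equation}
an identity familiar from geostatistics~\cite{Matheron}. For $e_j$ the
measure is $w_j\,dt$ with an added weight $-1/2$ at each end point, so
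\begin{equation}\label{eq:e2}
  \langle e_j^2\rangle=\frac12\int w_j(t)\,[V(t)+V(T-t)]\,dt
  -\frac12\iint w_j(t)w_j(t')V(|t-t'|)\,dt\,dt'-\frac{V(T)}4 .
\end{equation}
It follows that
\begin{equation}\label{eq:half}
  \langle e_j^2\rangle\le\tfrac14V(T)=\tfrac14\langle\Delta_j^2\rangle
\end{equation}
under either of two conditions.
\begin{itemize}
\item[(a)] The luminosity is steady and $V(\tau)\le V(T)$ for
  $\tau\le T$. The first two terms of Eq.~(\ref{eq:e2}) then combine
  to $T^{-2}\int_0^T\tau V(\tau)\,d\tau\le V(T)/2$. This covers white
  noise, exponential relaxation on any time scale, a random walk, a
  random linear drift, and sums of independent such components. White
  noise gives equality, so the factor $1/4$ cannot be improved.

\item[(b)] The luminosity is arbitrary and $V(t)+V(T-t)\le V(T)$. The
  first term of Eq.~(\ref{eq:e2}) is then at most $V(T)/2$, and the
  second is not positive. This covers a random walk and every drift
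  with convex $V$.
\end{itemize}

Only two runs exist, so $V(T)$ is poorly known, and the error must
allow for this. Suppose that the two drifts are independent Gaussian
processes with the same $V$, and that the runs have equal statistical
precision and a common profile with $w(t)=w(T-t)$. The bilinear form
of Eq.~(\ref{eq:var}) gives
\begin{equation}
  \langle e_j\Delta_j\rangle=\frac12\int w(t)\,[V(t)-V(T-t)]\,dt=0 .
\end{equation}
The sum and the difference of $e_1$ and $e_2$ are also uncorrelated.
Thus $\bar e$, $\Delta_1$, $\Delta_2$ and $D$ are independent Gaussian
variables of zero mean.

Put $\sigma^2=\langle\bar e^2\rangle=\langle e_j^2\rangle/2$.
Equation~(\ref{eq:half}) gives $\langle\Delta_j^2\rangle\ge8\sigma^2$,
while $\langle D^2\rangle\ge\langle(e_1-e_2)^2\rangle=4\sigma^2$.
Measurement noise only strengthens these inequalities. Let $\chi_3^2$
be the sum of the squares of $\Delta_1$, $\Delta_2$ and $D$, each
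divided by its variance. Then
\begin{equation}\label{eq:s}
  s^2\equiv\frac{\Delta_1^2+\Delta_2^2+2D^2}{24}
  \ge\sigma^2\,\frac{\chi_3^2}{3}.
\end{equation}
The interval $|\bar e|\le t_3s$ therefore has at least the coverage of
Student's distribution with three degrees of freedom, for every $V$
allowed by (a) or (b). The data give $s=10.7$~keV. With $t_3=1.197$
and $3.307$,
\begin{equation}\label{eq:t}
  |\bar e|\le12.8~\mathrm{keV}\quad(68.3\%),\qquad
  |\bar e|\le35.4~\mathrm{keV}\quad(95.4\%).
\end{equation}
We adopt 12.8~keV, the larger of the standard errors found for the two
classes.

Once the drift error is reduced, three smaller effects deserve entries
of their own. These are estimates, added here as a precaution.
\begin{itemize}
\item The $\pm6$~Hz on $f_0$ is called systematic in
  Refs.~\cite{Buescher,Gos10} and statistical in Ref.~\cite{Gos12}. We
  count it a second time as a common error of 7~keV rms.

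\item The resonance was found to be stable to 2~Hz within a machine
  cycle~\cite{Gos10}, which corresponds to 3~keV rms.

\item Shifts of the spin tune $\nu=G_d\gamma$ were estimated to be
  negligible~\cite{Gos10}, but tilts of the spin axis of a few mrad
  have since been seen at COSY~\cite{JEDI}. A constant horizontal
  component $\epsilon$ of the precession vector changes $|\nu|$ by
  $\epsilon^2/(2|\nu|)$. A tilt of 4~mrad at $|\nu|=0.16$ means
  $\epsilon=6.4\times10^{-4}$. At the ANKE value $|\nu|=0.28$ this
  moves $f_r$ by 1~Hz, for which we allow 3~keV.
\end{itemize}
As in Refs.~\cite{Gos10,Gos12}, the polarized and unpolarized beams
are taken to have the same momentum. We keep all the other ANKE
systematic errors, whose variance is $27^2-23^2=200$~keV$^2$. The total
variance is $25+200+164+4+49+9+9=460$~keV$^2$, and
\begin{equation}\label{eq:anke}
  m_\eta(\mathrm{ANKE})=547.873\pm0.005\pm0.021~\mathrm{MeV}.
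\end{equation}
The beam contributes 15~keV. This corresponds to $\Delta
p/p=2\times10^{-5}$ for the mean momentum, compared with
$3\times10^{-5}$ in Ref.~\cite{Gos12}.

\section{Reference masses for the decay experiments}

KLOE and NA48 each published a $K^0$ mass together with the $\eta$
mass, and NA48 used the kaon sample for cross-checks. The $K^0$ mass
has since been measured more precisely by other
groups~\cite{Tomaradze,CMD3}, so it can now calibrate both detectors.
We work in keV with
\begin{equation}
  x=m_\eta-547\,800,\qquad y=m_{K^0}-497\,600,\qquad
  u=m_\phi-1\,019\,461,
\end{equation}
and denote by $v$ the correction to the KLOE c.m.\ energy. The inputs
are collected in Table~\ref{tab:in}.

\begin{table}[ht]
\centering
\caption{Inputs to the fit. The errors are taken to be independent,
except for a covariance of 1246~keV$^2$ between lines 8 and 9.}
\label{tab:in}
\begin{tabular}{rllrr}
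\toprule
 & Source & Quantity & Value (keV) & Variance (keV$^2$)\\
\midrule
1 & $\phi$ average~\cite{PDG} & $u$ & 0 & 256\\
2 & KLOE $\phi$ scan~\cite{KLOE} & $v-u$ & $-22$ & 121\\
3 & CMD-3~\cite{CMD3} & $y-u/2$ & $-13$ & 97\\
4 & KLOE~\cite{KLOE} & $y-v/2$ & $-17$ & 200\\
5 & CLEO-c data~\cite{Tomaradze} & $y$ & 7 & 274\\
6 & CMD 1987~\cite{PDG} & $y$ & 61 & 1089\\
7 & CMD 1985~\cite{PDG} & $y$ & 142 & 7225\\
\midrule
8 & NA48~\cite{NA48} & $y$ & 25 & 976\\
9 & NA48~\cite{NA48} & $x$ & 43 & 2636\\
10 & KLOE~\cite{KLOE,PDG} & $x-0.537\,v$ & 74 & 640\\
11 & CLEO~\cite{CLEO}, updated & $x$ & 1 & 2828\\
12 & MAMI~\cite{MAMI} & $x$ & 65 & 4805\\
13 & ANKE, Eq.~(\ref{eq:anke}) & $x$ & 73 & 460\\
\bottomrule
\end{tabular}
\end{table}

KLOE located the $\phi$ peak to 11~keV and scaled it to
$1019.483\pm0.011\pm0.025$~MeV, which gives line~2. Its $\eta$ mass
changes with the c.m.\ energy at the rate $m_\eta/m_\phi=0.537$. The
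calibration thus contributed $0.537^2(11^2+11^2+25^2)=250$~keV$^2$ to
the published variance, leaving $7^2+29^2-250=640$~keV$^2$.

The kaons from $\phi\to K_SK_L$ are slow, so their measured mass
changes with the c.m.\ energy at the rate $1/2$, to within 3\%. The
KLOE value $497.583\pm0.005\pm0.020$~MeV contains 15~keV from the
calibration, leaving $5^2+20^2-15^2=200$~keV$^2$. The CMD-3 value
$497.587\pm0.004\pm0.008\pm0.009$~MeV is calibrated to the
world-average $\phi$ mass. Removing the 8~keV due to that mass leaves
97~keV$^2$.

CLEO quotes errors of 27 and 9~keV for uncertainties of 34 and 11~keV
in the $\psi(2S)$ and $J/\psi$ masses. Energy conservation fixes the
signs, so the derivatives are $+0.79$ and $-0.82$. The two masses have
moved from 3686.093 and 3096.916~MeV~\cite{PDG06} to
$3686.097\pm0.011$ and $3096.900\pm0.006$~MeV~\cite{PDG}. The CLEO
result rises by 16~keV, and its variance becomes
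$17^2+57^2-27^2-9^2+76+24=2828$~keV$^2$.

NA48 lists each systematic error for both particles. In keV, the
$(\eta,K^0)$ pairs are $(23,23)$ for the non-uniformity of the
calorimeter, $(33,20)$ for shower leakage, $(9,5)$ for the photon
positions, and $(2,2)$ for each of three minor effects. The
statistical errors are $(30,1)$ for the data and $(5,3)$ for the Monte
Carlo samples. The detector, final state and method are the same, and
we follow the usual practice of taking each systematic source as fully
correlated. The covariance is then
$23^2+33\cdot20+9\cdot5+3\cdot2^2=1246$~keV$^2$.

NA48 does not give the signs of these effects, but they can be partly
checked. The reconstructed mass is
$M=(\sum_{i<k}E_iE_kd_{ik}^2)^{1/2}/L$. Here $d_{ik}$ is the distance
between two photons at the calorimeter, and $L$ is the mean of
$\sqrt{E_iE_k}\,d_{ik}/m_{\pi^0}$ over the three $\pi^0$ pairs. The
selected photons have similar energies. Take the limit of equal
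energies, and let $\rho_i$ be the distance of photon $i$ from the
centre of the pattern. Since
$\sum_kd_{ik}^2=6\rho_i^2+\sum_k\rho_k^2$, relative energy errors
$\epsilon_i$ produce
\begin{equation}\label{eq:na48}
  \frac{\delta M}{M}=\frac12\sum_{i=1}^6\epsilon_i
  \left(\frac{\rho_i^2}{\sum_k\rho_k^2}-\frac16\right)
\end{equation}
for either parent particle. For the non-uniformity, $\epsilon_i$ is
proportional to the distance from the beam axis. Averaged over
rotations of the pattern, this distance is an even convex function of
$\rho_i$ and hence increases with $\rho_i$. By Chebyshev's sum
inequality, Eq.~(\ref{eq:na48}) then has the same sign for the $\eta$
and the $K^0$. For the other sources the common sign remains an
assumption, whose effect is shown below.

\section{Combined value of the $\eta$ mass}

We fit $x,y,u,v$ by generalized least squares~\cite{Lyons}, in stages
that can be followed by hand. Lines 1--7 do not involve the $\eta$.
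Their normal equations, multiplied by $10^3$, are
\begin{equation}
  \begin{pmatrix}
    14.748&-8.264&-5.155\\ -8.264&9.514&-2.500\\ -5.155&-2.500&20.016
  \end{pmatrix}
  \begin{pmatrix}u\\v\\y\end{pmatrix}
  =\begin{pmatrix}248.8\\-139.3\\-117.8\end{pmatrix}.
\end{equation}
The solution is $u=14.5$, $v=-2.7$ and $y=-2.5$, with covariances
$C_{vv}=304$, $C_{yy}=81.5$ and $C_{vy}=90$.

Line 10 now gives $x=72.5$ with variance 728. Line 8 leaves a residual
$r=25-y=27.5$, whose expectation is zero and whose variance is 1057.5.
Its covariance with the KLOE estimate of $x$ is $-0.537C_{vy}=-48.3$,
and that with the NA48 estimate is 1246. Subtracting
$r\,\mathrm{cov}(x,r)/\mathrm{var}(r)$ from each estimate gives
\begin{equation}
  x_{\rm KLOE}=73.8,\qquad x_{\rm NA48}=10.6,\qquad
  C=\begin{pmatrix}725.5&57\\57&1168\end{pmatrix}.
\end{equation}
The kaon calibration has reduced the NA48 error from 51 to 34~keV.
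These two values combine to $x=50.0$ with variance 474. Adding lines
11 and 12 gives $x=44.7$ with variance 374.5, or $547.845\pm0.019$~MeV
without any input from COSY. Finally, line 13 enters with weight
$a=374.5/(374.5+460)=0.449$. This yields $x=57.4$ with variance 206,
that is,
\begin{equation}\label{eq:final}
  \boxed{m_\eta=547.857\pm0.014~\mathrm{MeV}.}
\end{equation}
The whole fit has $\chi^2=14.0$ for 9 degrees of freedom. Lines 1--7
contribute 9.3 for 4, mostly through the two old CMD values. The five
recalibrated $\eta$ masses contribute 4.0 for 4.

The drift error is a Student interval, and adding it in quadrature
needs justification. We use an argument of Banerjee~\cite{Banerjee}.
Fix the weights, and treat the other errors as independent and
Gaussian, with total variance $\sigma_0^2$. Let $F$ be the
distribution function of a squared standard Gaussian variable, and put
$q=a^2\sigma^2/(\sigma_0^2+a^2\sigma^2)$. The total error $\delta$ is
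independent of $\chi_3^2$. Equation~(\ref{eq:s}) and the concavity of
$F$ then give
\begin{align}
  P\left(\delta^2\le z^2\sigma_0^2+a^2t_3^2s^2\right)
  &\ge\left\langle F\left((1-q)z^2+q\,t_3^2\chi_3^2/3\right)\right\rangle
  \nonumber\\
  &\ge(1-q)F(z^2)+q\left\langle F\left(t_3^2\chi_3^2/3\right)\right\rangle .
\end{align}
If $z$ and $t_3$ are the Gaussian and Student factors for the same
confidence level, the last line equals that level. The quadratic sum
is therefore conservative. With $\sigma_0^2=173$~keV$^2$ and
Eq.~(\ref{eq:t}), the 95.4\% interval is $\pm31$~keV, compared with
$\pm35$~keV for the PDG average. As in any weighted mean, $a$ was
chosen from the estimated errors. Fixing it at the value 0.332 implied
by the published ANKE error gives 547.854~MeV with an error of
14.8~keV.

Table~\ref{tab:var} shows how the result depends on the assumptions.
Each of the two steps improves on the PDG average by itself. The table
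also contains four less favourable choices of input.
\begin{itemize}
\item[(i)] Both runs drift by 17~Hz, as the short account in
  Ref.~\cite{Gos12} would allow. The drift error is then 15.5~keV.
\item[(ii)] The larger KLOE error budget of the preprint version of
  Ref.~\cite{KLOE} is used, so that line 10 has variance $7^2+27^2$.
\item[(iii)] Only the NA48 non-uniformity is correlated, which gives a
  covariance of 529~keV$^2$.
\item[(iv)] The covariances from lines 1--7 are multiplied by their
  reduced $\chi^2$ of 2.3.
\end{itemize}

\begin{table}[ht]
\centering
\caption{Dependence of the $\eta$ mass on the assumptions.}
\label{tab:var}
\begin{tabular}{lcc}
\toprule
Treatment & $m_\eta$ (MeV) & Error (keV)\\
\midrule
PDG average & 547.862 & 17.3\\
Section 2 only & 547.864 & 15.5\\
Section 3 only & 547.854 & 15.8\\
\textbf{Both, Eq.~(\ref{eq:final})} & \textbf{547.857} & \textbf{14.4}\\
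\midrule
Linear drift, steady luminosity & 547.861 & 12.9\\
Bounded drift, 10.2~keV rms & 547.858 & 13.9\\
\midrule
Choice (i) & 547.856 & 14.9\\
Choice (ii) & 547.857 & 14.7\\
Choice (iii) & 547.863 & 14.9\\
Choice (iv) & 547.859 & 14.9\\
Choices (i)--(iv) together & 547.862 & 16.2\\
\bottomrule
\end{tabular}
\end{table}

Neither class of drift covers a systematic excursion that returns to
the same value at every calibration, such as a daily cycle always
sampled at the same hour. The linear model of Ref.~\cite{Gos12} does
not cover it either, although the larger error assigned there leaves
more room for it. At our weights, an undetected offset common to both
runs would need an rms of 22~keV, or 8~Hz, to cancel the whole gain.

In summary, the published data determine the $\eta$ mass to 14~keV
under the assumptions stated. The gain over the PDG average equals
that from a sixth independent experiment with a total error of 26~keV,
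which would be more precise than any of the five. The two main
assumptions could be tested without new beam time. A record of the
$^3$He c.m.\ momentum against time within each ANKE run would measure
$X_j(t)$ directly, and the signed leakage shifts from NA48 would fix
the remaining covariance.

\end{document}
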